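\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathpartir}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\CIC}{\mathrm{CIC}(\T)}
\newcommand{\Val}{\mathrm{Val}(\T)}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\bool}{\mathsf{bool}}
\newcommand{\tr}{\mathsf{true}}
\newcommand{\fa}{\mathsf{false}}
\newcommand{\ite}{\mathsf{if}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\elim}{\mathsf{elim}}
\newcommand{\Ne}{\mathrm{Ne}}
\newcommand{\Nf}{\mathrm{Nf}}
\newcommand{\Tree}{\mathrm{Tree}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\dn}{\mathrm{down}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{Arbitrary Decision Procedures in the\\ Calculus of Inductive Constructions}
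\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proof assistant based on dependent types becomes easier to use when its conversion rule can call a decision procedure on the hypotheses in scope. The difficulty is to keep type checking decidable, since hypotheses may mention arbitrary terms and may contradict each other.

For every first-order theory $\T$ we define a calculus of inductive constructions whose conversion contains $\beta\eta\iota$, entailment in $\T$ from the current hypotheses, and reasoning by cases. The calculus has an impredicative universe, a predicative hierarchy, and inductive families with strong elimination. Our main result is that type checking is decidable if and only if quantifier-free validity in $\T$ is decidable. No other condition is placed on the theory, and none on the context. The main step is a model-theoretic theorem: a satisfiable ground formula about an uninterpreted functional is satisfied by a functional that reads its argument at finitely many points.
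\end{abstract}

\section{Introduction}

\paragraph{Background.}
The conversion rule of a type theory determines which steps of an argument the user may leave out. In the Calculus of Inductive Constructions (CIC) these are steps of evaluation. A list of length $m+n$ is therefore not a list of length $n+m$, and the hypothesis $m=n$ does not make a list of length $m$ into one of length $n$. Decision procedures answer such questions routinely, so one would like conversion to use them. Admitting every provable equation is too much, because type checking becomes undecidable \cite{Oury}.

Blanqui, Jouannaud and Strub \cite{BJS07,BJS08} proposed to send conversion goals to a decision procedure together with equations taken from the context. The calculus of \cite{BJS07} does this for Presburger arithmetic and a weak recursor. It restricts the application of functions that abstract over a usable equation. Its authors also observe that the congruence has to be blocked under a strong recursor, since an inconsistent context would otherwise affect types.

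Other systems keep only some of these ingredients. Coq Modulo Theory \cite{Strub,BJSW,JS} has strong elimination and universes, but its conversion does not consult the hypotheses. Zombie \cite{SW} applies congruence closure to the hypotheses and gives up automatic $\beta$-conversion. Dependent ML \cite{XP} uses arithmetic hypotheses, in an index language kept apart from general terms. For simple types and purely algebraic equations, decidability is known to be preserved \cite{BT}.

Complete reasoning from hypotheses also needs case analysis. From $n\le 1$ and $f\,0=f\,1$ we get $f\,n=f\,0$, although neither $n=0$ nor $n=1$ follows. On Booleans alone, conversion by cases is the $\eta$-law for sums, and it is closely related to Altenkirch's smart case \cite{Alt}. It is decidable for simple types \cite{Ghani,ADHS}; the dependent version is raised as a problem in \cite[Remark 3.4]{CH}.

\paragraph{Problem.}
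For which first-order theories can conversion use the theory and the hypotheses of the context, in the presence of strong elimination, while type checking remains decidable?

\paragraph{Contributions.}
We define a calculus $\CIC$ for every theory $\T$, and prove that its type checking problem is Turing equivalent to quantifier-free validity in $\T$ (Theorem~\ref{t:main}). So every decision procedure can be built into conversion. The theory need not be convex or stably infinite, and need not have a canonizer, interpolants or quantifier elimination. Hypotheses are arbitrary Boolean terms of the calculus, and contexts may be inconsistent. Conversion acts under all binders and eliminators, and application is unrestricted.

The sorts of $\T$ are ordinary types. They may index inductive families, but they have no recursor of their own. This differs from \cite{BJS07,Strub}, and Proposition~\ref{p:rec} shows that in our calculus the difference cannot be removed.

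The proof compares normal forms by trying their bound variables on a set of names. The normalization argument adapts Coquand's computability method \cite{Coq}. The soundness of the comparison uses the reflection and reification maps of \cite{BS}, in a model whose inductive types have extra elements as in \cite{PT}. Its completeness is a Henkin construction, in the spirit of \cite{Fri,BSm}.

The main new step is that finitely many names suffice (Theorem~\ref{t:finite}). This is an analogue of Statman's finite completeness theorem \cite{Sta} over an arbitrary first-order structure. Its proof uses generic expansions by function symbols, an idea that goes back to Winkler \cite{Win}. Winkler's results assume a uniform bound on the finite sets in a definable family. We cannot assume this, as it fails for Presburger arithmetic.

We work in ZFC with countably many inaccessible cardinals, which serve only to interpret the universes.

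\section{The calculus}

Let $\T$ be a first-order theory over a countable, effectively given, many-sorted signature $\Sigma$. We treat relations as functions into a sort $\bool$. The signature contains $\tr$, $\fa$, the connectives, and an equality test $\doteq$ on each sort. Models have nonempty disjoint sorts and give these symbols their usual meaning.

A quantifier-free formula is thus a $\Sigma$-term of sort $\bool$. We write $\Val$ for the set of those that are true in every model of $\T$ under every assignment. A \emph{decision procedure} for $\T$ is an algorithm deciding $\Val$.

\begin{definition}[Pseudo-terms and pseudo-contexts]
With $\sigma$ ranging over the sorts of $\Sigma$ and $f$ over its function symbols,
\[
\begin{array}{r@{\;}c@{\;}l}
t,u,b,A,B,C &::=& x \mid \Un_i \mid \Pi^{ij}(A,x.B) \mid \lambda^{ij}(A,x.B,x.t) \mid \app^{ij}(A,x.B,t,u)\\
&\mid& I(\bar t) \mid c(\bar t) \mid \elim^j_I(\bar t) \mid \sigma \mid f(\bar t) \mid \ite^i(C,b,t,u),\\
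\Gamma &::=& [\,] \mid \Gamma,x:A \mid \Gamma,b .
\end{array}
\]
An entry $b$ of a context is called a \emph{hypothesis}.
\end{definition}

These are kernel terms, which carry full type annotations. We omit annotations when they are clear.

The symbols $I$ and $c$ come from a finite list of inductive families, declared in the usual strictly positive way \cite{Dyb}, each in terms of the previous ones. A family $I(\bar p,\bar\imath)$ has parameters and indices, and lives in some $\Un_l$ with $l\ge1$. A constructor takes the parameters, then non-recursive arguments, then recursive arguments of types $\Pi\bar y.\,I(\bar p,\bar e)$. The types of the last two kinds of argument live in universes of index at most $l$. The eliminator $\elim^j_I$ takes the parameters, a motive with values in $\Un_j$, the branches, the indices and a principal argument. Every $j$ is allowed.

\begin{definition}[Typing]
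Typing is given by the usual rules for variables, abstraction, application and inductive families, together with Figure~\ref{f:typing}. There $i\sqcup 0=0$, and $i\sqcup j=\max(i,j)$ for $j>0$.
\end{definition}

\begin{figure}[ht]
\begin{mathpar}
\inferrule{\Gamma\vdash}{\Gamma\vdash \Un_i:\Un_{i+1}}
\and
\inferrule{\Gamma\vdash A:\Un_i \\ \Gamma,x:A\vdash B:\Un_j}{\Gamma\vdash \Pi^{ij}(A,x.B):\Un_{i\sqcup j}}
\and
\inferrule{\Gamma\vdash t:A \\ \Gamma\vdash A\equiv B:\Un_i}{\Gamma\vdash t:B}
\and
\inferrule{\Gamma\vdash}{\Gamma\vdash\sigma:\Un_1}
\and
\inferrule{\Gamma\vdash \\ f:\bar\sigma\to\sigma \\ \Gamma\vdash\bar t:\bar\sigma}{\Gamma\vdash f(\bar t):\sigma}
\and
\inferrule{\Gamma\vdash b:\bool}{\Gamma,b\vdash}
\and
\inferrule{\Gamma\vdash C:\Un_i \\ \Gamma\vdash b:\bool \\ \Gamma,b\vdash t:C \\ \Gamma,\neg b\vdash u:C}{\Gamma\vdash\ite^i(C,b,t,u):C}
\end{mathpar}
\caption{Typing rules of $\CIC$}\label{f:typing}
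\end{figure}

\subsection{Conversion modulo the theory}

\begin{definition}[Conversion]
The judgment $\Gamma\vdash t\equiv u:A$ is the least typed congruence that contains $\beta$, $\eta$ for functions and $\iota$ for inductive families, and is closed under Figure~\ref{f:conv}. In each rule the two sides of the conclusion must be well typed, with the same type. Congruence compares the branches of a conditional under their respective hypotheses. A context is \emph{inconsistent} if $\tr\equiv\fa$ holds in it.
\end{definition}

\begin{figure}[ht]
\begin{mathpar}
\inferrule*[left=Ded]{\varphi(\bar x)\in\Val}{\Gamma\vdash\varphi(\bar t)\equiv\tr}
\and
\inferrule*[left=Hyp]{b\in\Gamma}{\Gamma\vdash b\equiv\tr}
\and
\inferrule*[left=Eq]{\Gamma\vdash (t\doteq u)\equiv\tr}{\Gamma\vdash t\equiv u}
\and
\inferrule*[left=Then]{\Gamma\vdash b\equiv\tr}{\Gamma\vdash\ite(C,b,t,u)\equiv t}
\and
\inferrule*[left=Else]{\Gamma\vdash\neg b\equiv\tr}{\Gamma\vdash\ite(C,b,t,u)\equiv u}
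\and
\inferrule*[left=Split]{\Gamma,b\vdash t\equiv u \\ \Gamma,\neg b\vdash t\equiv u}{\Gamma\vdash t\equiv u}
\and
\inferrule*[left=Absurd]{\Gamma\vdash\tr\equiv\fa}{\Gamma\vdash t\equiv u}
\end{mathpar}
\caption{Conversion rules for the theory}\label{f:conv}
\end{figure}

In \textsc{Ded} the terms $\bar t$ are arbitrary terms of the appropriate sorts. If the hypotheses entail a formula in $\T$, then \textsc{Ded}, applied to the implication, makes that formula convertible to $\tr$. The rules \textsc{Split} and \textsc{Absurd} apply at all types, including universes. They have two consequences that we use often. If $\Gamma$ is consistent, so is one of $\Gamma,b$ and $\Gamma,\neg b$. If $\Gamma,\neg b$ is inconsistent, then $\Gamma\vdash b\equiv\tr$.

A substitution into $\Gamma,b$ is a substitution into $\Gamma$ that makes $b$ convertible to $\tr$. With this definition, weakening and stability under substitution follow by the usual inductions. Each term has a \emph{canonical type}, read from its annotations or from the context, and its types are the types convertible to that one. The superscripts determine the universe in which the canonical type lives, and conversion preserves this universe.

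As usual for fully annotated syntax \cite{Str,Hof}, we specify an interpretation by interpreting the term formers, naturally in the context, and checking the conversion rules.

\subsection{Two examples}

Here $\T$ is Presburger arithmetic, with sort $\mathsf N$.

\paragraph{Arithmetic under a binder.}
Take variables $n:\mathsf N$, $g:\mathsf N\to\mathsf N$ and $P:(\mathsf N\to\mathsf N)\to\Un_1$, and the hypotheses $n\le2$ and $g\,0+g\,1\doteq0$. Then
\[
P\,(\lambda x.\,\ite(x<n,\;g\,x,\;0))\;\equiv\;P\,(\lambda x.\,0).
\]
To see this, go under the binder and split on $x<n$, then on $x\doteq0$. When $x<n$, the variable $x$ is convertible to $0$ in one case and to $1$ in the other. In both cases $g\,x\equiv0$.

\paragraph{Indexed families and proved equations.}
Declare a family $\mathsf{vec}$ indexed by $\mathsf N$, with constructors into $\mathsf{vec}\,0$ and $\mathsf{vec}\,(n+1)$. The ordinary recursive definitions of concatenation and reversal are well typed. So is the statement that reversal exchanges the two halves of a concatenation.

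A proved equation can also be handed to conversion. Let $p$ prove $a=b$ in the inductive identity type of a sort, let $\Gamma\vdash C:\Un_i$, and let $\Gamma,a\doteq b\vdash t:C$. Fix a closed type $\mathbf1:\Un_i$ with a closed element $*$, and put $E(y)=\ite(a\doteq y,\mathbf1,C)$. Since $E(a)\equiv\mathbf1$, transporting $*$ along $p$ gives a term $q:E(b)$. Then $\Gamma\vdash\ite(a\doteq b,t,q):C$, and $t$ itself needs no casts.

\section{Metatheoretical properties}

It is enough to decide conversion between closed terms. Two terms are convertible in $\Gamma,x:A$ exactly when their abstractions are convertible in $\Gamma$. Two terms $t,u:B$ are convertible in $\Gamma,b$ exactly when $\ite(b,t,*)$ and $\ite(b,u,*)$ are convertible in $\Gamma$, at type $\ite(b,B,\mathbf1)$. Iterating these steps gives the \emph{closure} of a term.

We shall use infinite contexts. A \emph{large context} is a set $\Delta$ of declarations and hypotheses in which every finite subset is contained in a well-formed context made of members of $\Delta$. A judgment holds \emph{over} $\Delta$ if it holds in one of these contexts.

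\subsection{Normal forms}

\begin{definition}[Normal terms]\label{d:nf}
We define three classes of well-typed terms in a context $\Gamma$, by simultaneous induction. An argument under a binder $x:A$ is taken in $\Gamma,x:A$.
\begin{enumerate}
\item The \emph{neutral} terms are the variables, and the applications and eliminations whose function or principal argument is neutral and whose other arguments, annotations included, are normal.
\item The \emph{expressions} of sort $\sigma$ are the terms $\langle n\rangle_\sigma$ with $n$ neutral of type $\sigma$, and the well-sorted terms $f(\bar e)$ with $\bar e$ expressions. The brackets are only a mark. A \emph{test} is an expression of sort $\bool$.
\item The \emph{normal} terms are:
\begin{enumerate}
\item the expressions;
\item the terms headed by $\Un_i$, $\sigma$, $\Pi$, $\lambda$, $I$ or $c$ whose arguments are normal;
\item the neutral terms whose type is convertible to a universe, to an inductive type or to a neutral term;
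\item the terms $\ite(C,e,v,v')$ with $e$ a test, $v$ normal in $\Gamma,e$ and $v'$ normal in $\Gamma,\neg e$;
\item if $\Gamma$ is inconsistent, all terms, which are then marked as \emph{dead}.
\end{enumerate}
\end{enumerate}
A term is \emph{normalizable} if it is convertible to a normal term.
\end{definition}

These classes are stable under substitutions of variables for variables. This includes weakening, and removing a hypothesis that is convertible to $\tr$. Normal forms are far from unique.

A \emph{world} is a consistent large context, with finitely many variables, over which every test is convertible to $\tr$ or to $\fa$.

\begin{lemma}\label{l:cover}
Let $\Delta$ be a large context with finitely many variables. If a term $t$ over $\Delta$ is normalizable over every world containing $\Delta$, then it is normalizable over $\Delta$.
\end{lemma}

\begin{proof}
Suppose not. Derivations are finite, so by Zorn's lemma there is a maximal large context $\Delta'\supseteq\Delta$, with the same variables, over which $t$ is not normalizable. It is consistent by clause (e). Let $e$ be a test over $\Delta'$. If $t$ had normal forms $v$ over $\Delta',e$ and $v'$ over $\Delta',\neg e$, then $t\equiv\ite(e,v,v')$ by \textsc{Split}. By maximality, $\Delta'$ therefore contains $e$ or $\neg e$. So $\Delta'$ is a world, a contradiction.
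\end{proof}

\begin{theorem}\label{t:norm}
Every closed well-typed term is normalizable.
\end{theorem}

\begin{proof}
Order the worlds by inclusion. We reason in the internal language of the topos of sets varying covariantly over this order, so a universal quantifier ranges over all larger worlds. This topos has universes $V_1\in V_2\in\cdots$ with products and inductive families. Let $V_0$ be its universe of subsingletons, which is closed under all products.

The types and terms over a world, modulo conversion, form varying sets. Write $\Ne(a)$ and $\Nf(a)$ for the propositions that $a$ is convertible to a neutral term and to a normal term. Lemma~\ref{l:cover} gives the following principle.
\begin{quote}
$(*)$ Let $t(x)$ be a term over $w,x:A$, with $w$ the current world. If $\Nf(t(a))$ for all $a:A$ with $\Ne(a)$, then $t(x)$ is normalizable over $w,x:A$.
\end{quote}
Indeed, in every world containing $w,x:A$ we may take $a=x$.

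A \emph{candidate} on a type $A:\Un_i$ consists of a set $A^*(a)\in V_i$ of \emph{witnesses} for each $a:A$, and of a function $r_A$ that gives a witness to each $a$ with $\Ne(a)$. We require $\Nf(A)$, and $\Nf(a)$ for each $a$ that has a witness.

We interpret $\Gamma\vdash t:A$ as follows. Given a substitution $\gamma$ from the current world into $\Gamma$, with witnesses for its components, we produce a candidate on $A\gamma$ and a witness for $t\gamma$. Convertible terms must receive equal interpretations.

\emph{Universes.} A witness for $A:\Un_i$ is a candidate on $A$. If $\Ne(A)$, then $r_{\Un_i}(A)$ is the candidate $A^*(a)=\Ne(a)$. It is a candidate by clause (c).

\emph{Products.} We are given a candidate on $A$, and a candidate on $B(a)$ for each $a$ and each $a^*\in A^*(a)$. A witness for $g$ is a function sending $(a,a^*)$ to a witness for $g\,a$. These functions form a subsingleton when $B$ lives in $\Un_0$. By $r_A$ and $(*)$, the type $B(x)$ is normalizable under its binder, and so is $g\,x$ when $g$ has a witness. Hence the product is normalizable, and so is $g$, by $\eta$. If $\Ne(g)$ and $a$ has a witness, then $\Ne(g\,a)$, so we put $r(g)(a,a^*)=r_{B(a)}(g\,a)$. Abstraction and application are those of functions, which validates $\beta$ and $\eta$.

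\emph{Inductive families.} Fix witnesses for the parameters. The witnesses for elements of $I$ form an inductive family, indexed by the indices, their witnesses and the element. Each constructor $c$ contributes a generator, which turns witnesses for its arguments into a witness for the constructed term. One more generator gives a witness, at any index, to each $a$ with $\Ne(a)$; this is $r_I$. The type is normalizable because its arguments have witnesses. An element with a witness is normalizable by induction on the witness, where $(*)$ handles the recursive arguments as it did for products.

The eliminator is defined by recursion on the witness of its principal argument. On constructors we follow the $\iota$-rule, which is therefore valid. On the extra generator the elimination is neutral, since its other arguments have witnesses. We then use the function $r$ of the motive.

\emph{Sorts.} Let $\sigma^*(a)$ be the proposition that $a$ is convertible to an expression of sort $\sigma$. This is a candidate, and it is preserved by the function symbols. Its witnesses are unique, so \textsc{Ded}, \textsc{Hyp} and \textsc{Eq} are valid.

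\emph{Hypotheses.} A hypothesis restricts $\gamma$ and needs no witness. If $b\gamma$ has a witness, it is convertible to a test. So exactly one of $b\gamma\equiv\tr$ and $\neg b\gamma\equiv\tr$ holds, and the same one holds in all larger worlds. We interpret a conditional by the corresponding branch. This validates \textsc{Then}, \textsc{Else} and \textsc{Split}. Finally, there is no substitution from a world into an inconsistent context, which validates \textsc{Absurd}.

A closed term thus has a witness in every world, so it is normalizable over every world. Apply Lemma~\ref{l:cover} to the empty context.
\end{proof}

\subsection{Conversion as testing}

We now evaluate normal terms as trees. The symbols of $\Sigma$ are computed in a model, and a neutral term of a sort receives its value from an oracle.

\begin{definition}[Probes]
Let $M$ be a countable model of $\T$ and $\Nm$ a nonempty set of \emph{names}. The set $\Tree$ is generated as follows. Names and elements of $M$ are leaves. Each term former, other than $\ite$ and the function symbols of $\Sigma$, labels a node. The node has one subtree for each plain argument, and an $\Nm$-indexed family of subtrees for each argument under a binder.

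A \emph{probe} consists of $M$, $\Nm$ and arbitrary functions $\omega_\sigma:\Tree\to M_\sigma$. It is \emph{finite} if $\Nm$ is finite.
\end{definition}

Let $\nu$ assign names to the free variables of a normal or neutral term $v$. Its \emph{value} $|v|_\nu$ is the following tree.
\begin{itemize}
\item A variable $x$ has value $\nu(x)$.
\item $|\langle n\rangle_\sigma|_\nu=\omega_\sigma(|n|_\nu)$ and $|f(\bar e)|_\nu=f^M(|\bar e|_\nu)$.
\item A conditional has the value of the branch selected by the value of its test.
\item A dead term has a fixed value, say the node $\Un_0$.
\item Any other term gives a node. An argument $x.u$ contributes the family $(|u|_{\nu,x\mapsto j})_{j\in\Nm}$.
\end{itemize}
A probe \emph{separates} two closed normal terms if their values differ.

\begin{lemma}[Soundness]\label{l:sound}
No finite probe separates two convertible closed normal terms.
\end{lemma}

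\begin{proof}
The trees of a finite probe are finite, and there are countably many. Number them and the elements of $M$, and choose $Z\subseteq\mathbb N$ that computes the operations of $M$ and the oracles.

Consider the assemblies, or $\omega$-sets, over the $Z$-computable functions. They model extensional type theory with inductive families and universes $W_0\in W_1\in\cdots$, where the universe $W_0$ of modest sets is closed under all products \cite{Luo,Ore}. The sets $\Tree$ and $M_\sigma$ are modest. Interpret $\Un_i$ by $W_i$, each sort $\sigma$ by $M_\sigma$, and $\Gamma,b$ by the part of $\Gamma$ where $b$ is true. The rules of Figure~\ref{f:conv} then hold pointwise. We call this the \emph{standard model} over $M$.

We enrich this model. A type $A$ in $\Un_i$ will be a carrier in $W_i$, together with maps $\up_A:\Tree\to A$ and $\dn_A:A\to\Tree$ and a tree $\code_A$.

\emph{Universes.} The carrier of $\Un_i$ is the type of these quadruples, and its code is the node $\Un_i$. We put $\dn(A)=\code_A$ and $\up(\tau)=(\Tree,\mathrm{id},\mathrm{id},\tau)$.

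\emph{Sorts.} The carrier is $M_\sigma$ and the code is the node $\sigma$. We put $\up=\omega_\sigma$, and $\dn$ is the inclusion of leaves.

\emph{Products.} The carrier is the product of the carriers. For $j\in\Nm$ let $a_j=\up_A(j)$, and let $h$ be the pair of $\code_A$ and $(\code_{B(a_j)})_j$. We put
\begin{align*}
\code&=\Pi(h),\\
\dn(g)&=\lambda\bigl(h,(\dn_{B(a_j)}(g\,a_j))_j\bigr),\\
\up(\tau)(a)&=\up_{B(a)}\bigl(\app(h,\tau,\dn_A(a))\bigr).
\end{align*}

\emph{Inductive families.} The carrier has the declared constructors, and one more constructor $\up$ from $\Tree$ at every index. The code is the node $I$ over the images under $\dn$ of the parameters and indices. We put $\dn(\up(\tau))=\tau$ and $\dn(c(\bar a))=c(\dn(\bar a))$, each argument being read at its declared type. This is a structural recursion. The eliminator follows the $\iota$-rule on declared constructors. On $\up(\tau)$, with other arguments $\bar a$, it returns $\up(\elim(\dn(\bar a),\tau))$, where the outer $\up$ is that of the motive.

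Terms, hypotheses and conditionals are otherwise interpreted as in the standard model. All conversion rules hold for the same reasons as there.

Say that an environment $\rho$ for $\Gamma$ is \emph{named by} $\nu$ if it makes the hypotheses true and $\rho(x)=\up_A(\nu(x))$ for each $x:A$ in $\Gamma$. For such $\rho$, and for $n$ neutral, $e$ an expression and $v$ normal, we have
\[
\sem n\rho=\up(|n|_\nu),\qquad \sem e\rho=|e|_\nu,\qquad \dn(\sem v\rho)=|v|_\nu .
\]
This follows by induction on Definition~\ref{d:nf}. For neutral terms, expressions and clause (b), it is the definition of $\up$, $\dn$ and $\code$, since $(\rho,a_j)$ is named by $(\nu,j)$. In clause (c), $\dn\circ\up$ is the identity at the type concerned. For a neutral type this uses the induction hypothesis, which shows that its carrier is $\Tree$ with identity maps. In clause (d), $\rho$ satisfies the hypothesis of the selected branch. In clause (e) there is no environment.

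Convertible closed terms have the same interpretation, hence the same value.
\end{proof}

\begin{lemma}[Completeness]\label{l:complete}
Two closed normal terms of the same type that are not convertible are separated by some probe.
\end{lemma}

\begin{proof}
Call a large context $\Delta$ \emph{complete} if it is consistent and every Boolean term over it is convertible to $\tr$ or $\fa$. A normal or neutral term over such a $\Delta$ is not dead. We define its \emph{outline}, a partial tree, by recursion on its size.
\begin{itemize}
\item A variable is a leaf labelled by that variable.
\item An expression is a leaf labelled by its sort and its conversion class.
\item A conditional has the outline of the branch selected over $\Delta$.
\item Any other term gives a node. An argument $x.u$ with $x:A$ contributes the outline of $u[y/x]$ at each variable $y$ of $\Delta$ of type $A$, and nothing at other variables.
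\end{itemize}
Two outlines \emph{conflict} if they have different labels at a position where both are defined. A context \emph{distinguishes} two terms if their outlines conflict over every complete $\Delta$ containing it.

\emph{Claim.} Let $v,v'$ be normal or neutral terms of the same type in $\Gamma$, and not convertible. Then some consistent finite extension of $\Gamma$ distinguishes them.

We use induction on the sum of the sizes. By \textsc{Absurd}, $\Gamma$ is consistent, so neither term is dead.
\begin{itemize}
\item Suppose one term is a conditional with test $e$. By \textsc{Split}, the terms remain inconvertible in $\Gamma,e$ or in $\Gamma,\neg e$. There we replace the conditional by its branch and use the induction hypothesis.
\item Suppose both are expressions of the same sort. By \textsc{Eq}, the context $\Gamma,\neg(v\doteq v')$ is consistent, and it distinguishes them.
\item Suppose both are nodes with the same former. By congruence, there is a first pair of corresponding arguments that are not convertible. The earlier arguments are convertible, so these two have the same type, in $\Gamma$ or in a common context $\Gamma,x:A$. An extension that distinguishes them also distinguishes $v$ and $v'$.
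\item In the remaining cases the root labels differ, and $\Gamma$ itself will do.
\end{itemize}
This proves the claim.

Start with a consistent context that distinguishes the two given terms, and build an increasing sequence of consistent finite contexts. Each Boolean term that becomes well typed is eventually decided, by adding it or its negation. Each pair $n,n'$ of neutral terms of a sort for which $n\doteq n'$ has been decided negatively is eventually distinguished. The claim allows this, because $n$ and $n'$ are then inconvertible in every consistent extension. The union $\Delta$ is complete.

Take a constant for each conversion class of terms of a sort over $\Delta$. Consider the quantifier-free formulas in these constants that are convertible to $\tr$. By \textsc{Ded} and consistency, every finite set of them is satisfiable in a model of $\T$. So they all hold in a countable model $M$. By \textsc{Eq} the classes embed in $M$, and the embedding respects the symbols of $\Sigma$. We identify the classes with their images.

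Let $\Nm$ be a nonempty set containing the variables of $\Delta$. If a tree $\tau$ extends the outline of a neutral term $n$ of type $\sigma$, let $\omega_\sigma(\tau)$ be the class of $n$. This is unambiguous, since neutral terms in different classes have conflicting outlines. Define $\omega_\sigma$ arbitrarily elsewhere.

Let each variable name itself. By induction on size, the value of every normal or neutral term over $\Delta$ extends its outline. The two given terms have conflicting outlines, so their values differ.
\end{proof}

\subsection{Finitely many names suffice}

The probe just built cannot in general be cut down to a finite one. Here is the obstacle. Let $F$ be a functional on $\mathbb N^{\mathbb N}$, let $\beta_m$ be the characteristic function of $\{z:z<m\}$, and let $\alpha(y)=F(\beta_y)$. Suppose that $F(\beta_m)=1$ for all $m$ and that $F(\alpha)=0$. To tell $\alpha$ from $\beta_m$ we must evaluate it at some $y\ge m$. This brings in $\beta_y$, and also $\beta_{y+1}$ if the definition of $\alpha$ is shifted by one. No finite set of points tells $\alpha$ from all the $\beta_m$. The remedy is to change some of the values $F(\beta_m)$, so that $\alpha$ becomes recognizable. We show that this can always be done.

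The argument does not involve types. Fix an infinite set $D$ and an element $0\in D$. Let $L_0$ have a function symbol for every finitary operation on $D$, constants included, and let $T_0$ be the complete theory of $D$ in $L_0$. The language $L_{r+1}$ adds to $L_0$ a function symbol $F_t(\bar x)$ for every $L_r$-term $t(\bar x,y)$. The theory $T_{r+1}$ adds to $T_0$ the axioms
\[
\bigl(\forall y.\ t(\bar x,y)=t'(\bar x',y)\bigr)\;\to\;F_t(\bar x)=F_{t'}(\bar x')
\qquad(t,t'\in L_r).
\]
Thus $L_r\subseteq L_{r+1}$ and $T_r\subseteq T_{r+1}$.

A \emph{functional} on a model $U$ of $T_0$ is any map $F:U^U\to U$. It makes $U$ a model of every $T_r$, by $F_t(\bar a)=F(t(\bar a,\cdot))$. It is \emph{finite} if there is a finite set $W\subseteq U$ such that $F(\alpha)$ depends only on the restriction of $\alpha$ to $W$.

\begin{theorem}[Finite testing]\label{t:finite}
If a quantifier-free sentence of some $L_R$ holds in $D$ under some functional, then it holds in $D$ under a finite functional.
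\end{theorem}

We first build structures in which every function is either definable in a smaller language or can be altered at many independent points.

An \emph{$r$-structure} is a substructure of a model of $T_r$. The $r$-structures form a universal class. Since $T_0$ has Skolem functions and quantifier elimination, the $0$-structures are its models, and embeddings between them are elementary. We write $\langle X\rangle_r$ for the $L_r$-substructure generated by $X$. We write $\bar a\approx^r_P\bar b$ if the two tuples have the same quantifier-free $L_r$-type over $P$, which we call their \emph{$r$-type}.

Let $N$ and $Q$ be substructures of an $r$-structure, both containing a substructure $P$. We say that $N$ is \emph{free from $Q$ over $P$} if $N\cap Q=P$ and, for all $s\le r$ and all tuples $\bar a,\bar b$ of $Q$,
\[
\bar a\approx^s_P\bar b\quad\text{implies}\quad\bar a\approx^s_N\bar b .
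\]
We shall prove two amalgamation properties.
\begin{itemize}
\item[$(A_r)$] Two $r$-structures $N,Q$ extending an $r$-structure $P$ embed over $P$ in an $r$-structure in which $N$ is free from $Q$ over $P$.
\item[$(B_r)$] For $r\ge1$: if an $(r-1)$-structure $Q$ extends the reduct of an $r$-structure $P$, then $P$ extends to an $r$-structure whose reduct extends $Q$.
\end{itemize}

Let $\mu$ be a regular cardinal larger than the languages, and call a set \emph{small} if it has size less than $\mu$. An \emph{$r$-domain} is an $r$-structure $U$ such that, for every small substructure $P$, every small $r$-structure extending $P$ embeds in $U$ over $P$. An \emph{$s$-function over} $X\subseteq U$ is a map $t(\bar a,\cdot):U\to U$ with $t\in L_s$ and $\bar a$ in $X$. If $X$ is not mentioned, it is $U$.

\begin{lemma}\label{l:domain}
Assume $(A_s)$ and $(B_s)$ for all $s\le r$. Then every $r$-structure extends to an $r$-domain. Let $U$ be an $r$-domain, $P$ a small substructure, and $s\le r$.
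\begin{enumerate}
\item[(i)] $U$ is a model of $T_r$, and its $L_s$-reduct is an $s$-domain. A small set of quantifier-free formulas with parameters that is finitely satisfiable in $U$ is satisfied in $U$.
\item[(ii)] Two $s$-functions $t(\bar a,\cdot)$ and $t'(\bar a,\cdot)$ are equal if and only if $\bar a$ satisfies a quantifier-free $L_s$-formula $\theta$ with $T_s\vdash\theta(\bar x)\to t(\bar x,y)=t'(\bar x,y)$. In particular their equality depends only on the $s$-type of $\bar a$, and not on the domain.
\item[(iii)] If the graph of an $r$-function $\alpha$ is a union of $s$-types over $P$, then $\alpha$ is an $s$-function over $P$.
\item[(iv)] Let $\alpha=t(\bar a,\cdot)$ with $t\in L_s$. If $t(\bar a',\cdot)=\alpha$ whenever $\bar a'\approx^r_P\bar a$, then $\alpha$ is an $s$-function over $P$. This applies in particular when $\alpha$ is an $r$-function over $P$.
\item[(v)] Let $U'\supseteq U$ be an $r$-domain in which $N$ is free from $U$ over $P$. Let $P'\supseteq P$ be a small substructure of $U$. An $r$-function of $U'$ that is over $N\cup P'$ and also over $U$ is over $P'$.
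\end{enumerate}
\end{lemma}

\begin{proof}
Domains are obtained from $(A_r)$ by the usual chain of length $\mu$. At each step we amalgamate all small extensions of all small substructures.

(i) The substructure generated by the arguments of an instance of an axiom lies in a model of $T_r$. If the two values differ, that model contains a separating point $y$, and $y$ can be embedded in $U$ over the arguments. So $U\models T_r$. A finitely satisfiable set is satisfied in an elementary extension of $U$, hence in a small extension of its parameters, hence in $U$.

For the reducts it suffices to treat $s=r-1$. Let $Q_0$ be a small extension of a small $(r-1)$-substructure $P_0$. Amalgamate $Q_0$ with the reduct of $\langle P_0\rangle_r$, apply $(B_r)$, and embed the small substructure so generated in $U$.

(ii) The condition is clearly sufficient. If there is no such $\theta$, compactness gives a model of $T_s$ realizing the $s$-type of $\bar a$ together with a point where $t$ and $t'$ differ. By (i), such a point exists in $U$.

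(iii) First, $\alpha(y)\in\langle P,y\rangle_s$ for every $y$. Otherwise the disjointness in $(A_s)$, with (i), gives $u\ne\alpha(y)$ such that $(y,u)\approx^s_P(y,\alpha(y))$, against the assumption.

By the compactness in (i), there are then finitely many $L_s$-terms $t_1,\dots,t_m$ over $P$ such that the sets $X_i=\{y:\alpha(y)=t_i(y)\}$ cover $U$. Each $X_i$ is a union of $s$-types over $P$. So no pair satisfies $y\in X_i$, $y'\notin X_i$ and $y\approx^s_Py'$. By compactness again, $X_i$ is defined by a quantifier-free $L_s$-formula over $P$. Definition by cases is available in $L_0$, so the $t_i$ combine into one term.

(iv) Let $(y,u)\approx^s_P(y',u')$. Apply $(A_r)$ to $\langle P,\bar a\rangle_r$ and $\langle P,y,u,y',u'\rangle_r$, and embed the result in $U$ over the second structure. We obtain $\bar a'\approx^r_P\bar a$ such that the two pairs have the same $s$-type over $\bar a'$. As $\alpha=t(\bar a',\cdot)$, we have $\alpha(y)=u$ exactly when $\alpha(y')=u'$. Now apply (iii). The last assertion follows from (ii).

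(v) Write the function as $t(\bar n,\bar p,\cdot)=t'(\bar a,\cdot)$, with $\bar n$ in $N$, $\bar p$ in $P'$ and $\bar a$ in $U$. If $\bar a'\approx^r_{P'}\bar a$ in $U$, freeness gives $\bar p\bar a'\approx^r_N\bar p\bar a$. By (ii), $t'(\bar a',\cdot)=t'(\bar a,\cdot)$. Apply (iv) in $U$, and return to $U'$ by (ii).
\end{proof}

\begin{lemma}\label{l:amalg}
The properties $(A_r)$ and $(B_r)$ hold for all $r$.
\end{lemma}

\begin{proof}
For $(A_0)$, extend the type of $N$ over the model $P$ to a type over $Q$ that is finitely satisfiable in $P$, that is, to a coheir \cite{TZ}. Finite satisfiability gives both conditions of freeness.

Assume the properties up to $r$. Let $P\subseteq N,Q$ be $(r+1)$-structures, and choose $\mu$ so that they are small. Extend the reduct of $Q$ to an $r$-domain $U$. By $(A_r)$, find an $r$-domain $U'\supseteq U$ in which the reduct of $N$ is free from $U$ over $P$. We give a value to each $r$-function $\alpha$ of $U'$.
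\begin{enumerate}
\item If $\alpha$ is an $(r-1)$-function $t(\bar a,\cdot)$, it keeps the value $F_t(\bar a)$ that it has in $U'$. This case is absent when $r=0$.
\item If $\alpha=t(\bar n,\cdot)$ is over $N$, its value is $F_t(\bar n)$, computed in $N$.
\item If $\alpha$ is over $Q$, its value is likewise computed in $Q$.
\item If none of these applies, its value is $0$.
\end{enumerate}
Cases 2 and 3 are independent of the presentation of $\alpha$. Indeed, by Lemma~\ref{l:domain}(ii), equal functions are also equal in a model of $T_{r+1}$ containing $N$ or $Q$. These cases agree with case 1 by Lemma~\ref{l:domain}(iv). They agree with each other by Lemma~\ref{l:domain}(v), with $P'=P$. So $U'$ expands to a model of $T_{r+1}$ containing $N$ and $Q$.

The same definition without case 3 expands any $r$-domain containing the reduct of $N$ to a model of $T_{r+1}$ containing $N$. This proves $(B_{r+1})$.

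For $(A_{r+1})$, it remains to check freeness for $s=r+1$. Let $g:P_1\to P_2$ be an isomorphism over $P$ between $(r+1)$-substructures of $Q$. By freeness for $s=r$, the map $g\cup\mathrm{id}_N$ extends to an $L_r$-isomorphism $\hat g:\langle N,P_1\rangle_r\to\langle N,P_2\rangle_r$. By (ii), $\hat g$ acts on the $r$-functions over these structures. Let $\alpha$ be such a function over the first one.
\begin{itemize}
\item In case 1, $\alpha$ is an $(r-1)$-function over $\langle N,P_1\rangle_r$, by (iv).
\item In case 2, $\hat g$ fixes $\alpha$.
\item In case 3, $\alpha$ is over $P_1$, by (v).
\end{itemize}
In each of these cases $\hat g\alpha$ falls under the same case, and $\hat g$ maps the value of $\alpha$ to the value of $\hat g\alpha$. By symmetry case 4 is preserved as well. Hence both structures are closed under the new symbols, and $\hat g$ is an $L_{r+1}$-isomorphism fixing $N$.
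\end{proof}

From now on $U$ is an $R$-domain. A \emph{call} is a pair $c=(t,\bar a)$ with $t\in L_{R-1}$ and $\bar a$ in $U$. Its \emph{rank} is the least $r$ with $t\in L_r$, its \emph{function} is $[c]=t(\bar a,\cdot)$, and its \emph{true value} is $F_t(\bar a)$. A call of rank $r$ is \emph{reducible} if its function is an $(r-1)$-function. There are no $(-1)$-functions.

A \emph{run} of a term with parameters, and no variables, assigns an element of $U$ to each subterm. It must respect the parameters and the symbols of $L_0$. Its \emph{result} is the element assigned to the whole term. Each subterm $F_t(\bar u)$ yields a \emph{fact} of the run: the call $(t,\bar a)$ has the value assigned to that subterm, where $\bar a$ is assigned to $\bar u$. An assignment of values to all calls determines exactly one run. The true values determine the \emph{true run}. We also speak of runs of quantifier-free formulas, using their characteristic functions.

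\begin{lemma}[Switches]\label{l:switch}
Let $(t,\bar a)$ be an irreducible call of rank $r\ge1$. Let $P\subseteq Q$ be small substructures of $U$, with $\bar a$ in $P$. There are a point $y$ and two runs of $t(\bar a,y)$ with different results, each having the following properties.
\begin{enumerate}
\item Calls with the same function receive the same value.
\item For each fact, one of two alternatives holds. Either the fact is true, and its function is over $P$ or is an $(r-2)$-function. Or its function is \emph{fresh}: it is an $(r-1)$-function, it is not an $(r-2)$-function, and it is not over $Q$.
\end{enumerate}
\end{lemma}

By Lemma~\ref{l:domain}(iv), the words ``over $P$'' and ``over $Q$'' have the same meaning here whether they refer to terms of $L_{r-1}$ or of $L_R$.

\begin{proof}
Let $\alpha=t(\bar a,\cdot)$. By Lemma~\ref{l:domain}(iii), there are pairs $(y_0,u_0)\approx^{r-1}_P(y_1,u_1)$ with $\alpha(y_0)=u_0$ and $\alpha(y_1)\ne u_1$. Put $N_i=\langle P,y_i,u_i\rangle_R$. The reduct of $U$ is an $(r-1)$-domain. So there is an $L_{r-1}$-embedding $j:N_1\to U$ over $P$ that sends $(y_1,u_1)$ to $(y_0,u_0)$.

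Let $N=\langle N_0\cup jN_1\rangle_{r-1}$. In a larger $(r-1)$-domain, take a copy of $N$ free from $U$ over $P$. Embed the structure generated by that copy and $Q$ back into $U$ over $Q$. By Lemma~\ref{l:domain}(ii) and (v), we get an $L_{r-1}$-embedding $h:N\to U$ over $P$ such that every $(r-1)$-function over both $hN$ and $Q$ is over $P$.

Put $y=h(y_0)$. Take the image under $h$ of the true run at $y_0$, and the image under $hj$ of the true run at $y_1$. Their results are $h(u_0)$ and $hj(\alpha(y_1))$, which differ.

Each of these runs is the image of a true run under an $L_{r-1}$-embedding $g$ of some $N_i$ over $P$. Its calls have rank at most $r-1$, so $g$ preserves and reflects equality of their functions. This gives property 1.

Now consider a fact of the image run. Suppose its function is an $(r-2)$-function. Lemma~\ref{l:domain}(iv), applied in the reduct, makes it an $(r-2)$-function over $gN_i$. Its value is then given by a symbol of $L_{r-1}$, which $g$ preserves, so the fact is true. Suppose next that its function is over $P$. The original call then has the same function. Its value lies in $P$ and is fixed by $g$, so again the fact is true. In the remaining case the function is fresh, by the choice of $h$.
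\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
Let $\varphi$ be the sentence. Put $d=2^R$ and $\kappa=\beth_d^{\,+}$, and take $\mu>\kappa$. Extend $D$, with the given functional, to an $R$-domain $U$.

\emph{Step 1: collecting calls.}
We build a family of \emph{entries}. An entry is a call with a \emph{label}, which is a finite subset of $\kappa$. To \emph{record} a run with a given label is to add its calls as entries with that label.

First record the true run of $\varphi$, with the empty label. Then, for $r=R-1,\dots,0$, treat the entries of rank $r$ as follows. Each step adds only entries of smaller rank.
\begin{enumerate}
\item[(a)] For each reducible entry $c$, choose a call $c'$ of smaller rank with $[c']=[c]$, and a formula $\theta$ for this equality as in Lemma~\ref{l:domain}(ii). Add $c'$ and record the true run of $\theta$, with the label of $c$.
\item[(b)] For any two irreducible entries with different functions, choose a point where the functions differ. Record the true runs of both terms at that point, with the union of the two labels.
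\item[(c)] For each irreducible entry $c$, and each point $y_{b,\xi}$ chosen at an earlier stage, record the true run of the term of $c$ at $y_{b,\xi}$. The label is the union of $\{\xi\}$ and the labels of $b$ and $c$.
\item[(d)] If $r\ge1$, let $P$ be generated by the parameters of all entries so far. Go through the pairs $(c,\xi)$, with $c$ irreducible and $\xi<\kappa$, in some well-order. Apply Lemma~\ref{l:switch} to $c$ and $P$, with $Q$ generated by the parameters of all entries made up to that moment. Call the resulting point $y_{c,\xi}$. Record both runs, with the label of $c$ enlarged by $\xi$.
\end{enumerate}
There are at most $\kappa$ entries, so $P$ and $Q$ are always small. Each stage raises the maximal size $m$ of a label to at most $2m+1$. Hence all labels have size at most $d$. By induction on the stages, each finite subset of $\kappa$ contains the labels of only finitely many entries.

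\emph{Step 2: selecting polynomially many.}
Colour each $d$-element subset of $\kappa$ by the number of entries whose labels it contains. The Erd\H{o}s--Rado theorem \cite{ER} says that a colouring of the $d$-element subsets of $\kappa$ with countably many colours is constant on the $d$-element subsets of some infinite set. Let the constant be $m$. Choose $k\ge d$ with $m\binom kd<2^k$, and a $k$-element subset $J$ of that infinite set. \emph{Select} the entries whose labels are contained in $J$. There are fewer than $2^k$ of them.

\emph{Step 3: setting the switches.}
Let $c$ be a selected irreducible entry of positive rank. There are $2^k$ ways to choose one of the two runs at each $y_{c,\xi}$, for $\xi\in J$. For any entry $c'$, at most one of these choices has results that agree with $[c']$ at all $k$ points. We can therefore fix a choice that disagrees somewhere with $[c']$, for every selected $c'$ of smaller rank.

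Give each entry a \emph{new value}. If its function is fresh in a chosen run, the new value is the one asserted by that run. Otherwise it is the true value.

We check that this is unambiguous and agrees with all recorded true runs and all chosen runs. Let $\alpha$ be fresh for a switch made at stage $r$.
\begin{itemize}
\item Entries made before step (d) of that stage have functions over $P$, and $\alpha$ is not over $P$.
\item Entries made after that stage have rank at most $r-2$, and $\alpha$ is not an $(r-2)$-function.
\item For the same two reasons, $\alpha$ differs from the non-fresh functions in the switches of that stage.
\item It differs from the fresh functions of the other switches of that stage, by the choice of $Q$.
\end{itemize}
So $\alpha$ occurs only in its own switch, where property 1 of Lemma~\ref{l:switch} applies. Note that the new value of an entry depends only on its function.

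\emph{Step 4: the finite functional.}
Give each selected irreducible entry $c$ a finite partial function $\pi_c$, its \emph{pattern}. It lists the results of the runs of the term of $c$ that were recorded in (b) and (c) with labels inside $J$, and of the chosen runs of $c$. All these runs agree with the new values, so two of them at the same point have the same result.

If $[c]\ne[c']$, then $\pi_c$ and $\pi_{c'}$ disagree at a common point. For equal ranks this follows from (b). For different ranks it follows from (c) and Step 3. We may therefore define $G(\alpha)$ to be the new value of $c$ when $\alpha$ extends $\pi_c$, and $0$ when $\alpha$ extends no pattern. This is a finite functional on the $L_0$-reduct of $U$.

Under $G$, every selected entry takes its new value. We prove this by induction on rank. If $c$ is irreducible, the induction hypothesis makes the runs that define $\pi_c$ correct under $G$. So the function that $c$ defines under $G$ extends $\pi_c$, and receives the new value of $c$. If $c$ is reducible, the formula $\theta$ of (a) holds under $G$. Since $G$ gives a model of every $T_r$, the calls $c$ and $c'$ define the same function under $G$. They have the same new value, and the induction hypothesis applies to $c'$.

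In particular the true run of $\varphi$ is correct under $G$, so $\varphi$ holds under $G$. Finally, $G$ is a finite table with parameters in $U$. Unfolding this table in $\varphi$ gives an $L_0$-formula about the parameters. As $D$ is an elementary $L_0$-substructure of $U$, the parameters can be chosen in $D$.
\end{proof}

\begin{corollary}\label{c:finite}
Two closed normal terms that are separated by a probe are separated by a finite probe.
\end{corollary}

\begin{proof}
A position in a tree is a finite sequence of steps. A step is an argument number, accompanied by a name if the argument is under a binder. Let $D$ contain all positions, labels and sorts, and one further element $\bot$. Identify a tree with the function $D\to D$ that sends its positions to their labels, and everything else to $\bot$. Write $\tau^\sigma$ for $\tau$ modified to send $\bot$ to $\sigma$.

A functional $F$ on $D$ determines oracles: $\omega_\sigma(\tau)$ is $F(\tau^\sigma)$ if this lies in $M_\sigma$, and a fixed element of $M_\sigma$ otherwise. Every family of oracles arises in this way.

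For each normal or neutral $v$ with free variables $\bar x$, there is a term $t_v(\bar x,y)$ of some $L_r$ such that $t_v(\nu(\bar x),\cdot)=|v|_\nu$ for all $F$ and $\nu$. We build it by recursion on $v$. At a node, it inspects the first step of $y$ and passes the rest of $y$ to the term for that argument. If the argument binds a variable, the name in the step is substituted for that variable. A bracket $\langle n\rangle_\sigma$ uses the symbol $F_t$, where $t$ is $t_n$ modified at $\bot$. The remaining clauses are operations of $L_0$.

The two given terms differ at some position $y_0$, and this is a quantifier-free sentence. By Theorem~\ref{t:finite}, it holds under a functional that reads only a finite set $W$. Let $\Nm_0$ be a finite nonempty set of names that contains those occurring in $y_0$ and in the positions in $W$. Prune trees by removing the subtrees indexed by other names. The new oracles are unaffected by pruning, so they define a probe with names $\Nm_0$. By induction on terms, for $\nu$ with values in $\Nm_0$, its values are the pruned values. The two terms still differ at $y_0$.
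\end{proof}

\subsection{Decidability of type checking}

\begin{lemma}\label{l:formula}
From closed normal terms $v,v'$ and an integer $k\ge1$, one can compute a quantifier-free formula $S_k(v,v')$ that is satisfiable in a model of $\T$ exactly when a probe with $k$ names separates $v$ and $v'$.
\end{lemma}

\begin{proof}
This is Ackermann's reduction \cite{Ack}. Expand each argument under a binder into its $k$ instances. Give each resulting occurrence $\langle n_i\rangle_{\sigma_i}$ a variable $z_i$ of sort $\sigma_i$. In $v$, $v'$ and each $n_i$, replace the outermost brackets by their variables. What remains is built from nodes, names, $\Sigma$-terms and conditionals.

Equality of the values of two such objects is a quantifier-free formula $[u=u']$. It is obtained by cases on conditionals, componentwise on matching nodes, and by $\doteq$ on $\Sigma$-terms of the same sort. Equal names give $\tr$, and all other pairs give $\fa$. Take
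\[
S_k(v,v')\;=\;\neg[v=v']\;\wedge\bigwedge_{\sigma_i=\sigma_j}\bigl([n_i=n_j]\to z_i\doteq z_j\bigr).
\]
A separating probe satisfies this formula. Conversely, take a solution, which we may assume lies in a countable model. It consistently prescribes the oracles on finitely many trees. Any extension of these oracles separates the terms.
\end{proof}

\begin{theorem}\label{t:main}
For every theory $\T$, type checking in $\CIC$ is Turing equivalent to $\Val$. In particular, type checking is decidable if and only if $\T$ has a decision procedure.
\end{theorem}

\begin{proof}
Assume an oracle for $\Val$. Derivations can then be enumerated.

To decide whether two terms of the same type are convertible, pass to their closures. Enumerate derivations until normal forms $v,v'$ of the closures appear. This happens by Theorem~\ref{t:norm}. Then search in parallel for a derivation of $v\equiv v'$ and for a $k$ such that $S_k(v,v')$ is satisfiable. By Lemmas~\ref{l:sound} and~\ref{l:formula}, at most one search succeeds. By Lemma~\ref{l:complete} and Corollary~\ref{c:finite}, at least one does.

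Type checking now proceeds by recursion on contexts and terms. We check the arguments of a term from left to right against the types its former requires, extending the context under binders and in branches. We then compare its canonical type with the expected type, after checking that they live in the same universe. Conversion is only called on terms already known to be well typed.

For the converse, a formula $\varphi(\bar x)$ belongs to $\Val$ exactly when
\[
\bar x:\bar\sigma,\ P:\bool\to\Un_0,\ p:P\,\tr\ \vdash\ p:P\,\varphi(\bar x).
\]
One direction is \textsc{Ded}. For the other, use the standard model over an arbitrary countable model of $\T$, with $P\,\tr$ inhabited and $P\,\fa$ empty.
\end{proof}

\begin{corollary}
If $\T$ has a model, then $\Pi X:\Un_0.\,X$ has no closed inhabitant. Moreover, in any context, $\Pi^{ij}(A,x.B)\equiv\Pi^{ij}(A',x.B')$ implies $A\equiv A'$ and $B\equiv B'$.
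\end{corollary}

\begin{proof}
The first type is empty in the standard model.

For the second statement, suppose two terms of the same type have the same image under $\dn$, for all finite probes and all named environments. Then so do their closures. By Theorem~\ref{t:norm}, Lemma~\ref{l:complete} and Corollary~\ref{c:finite}, the terms are convertible. Now convertible products have equal codes. The code of a product contains the code of $A$ and the codes of $B$ at all named arguments. Apply the criterion first to $A,A'$ and then to $B,B'$.
\end{proof}

\section{Conclusion and discussion}

Theorem~\ref{t:main} shows that the combination of a theory with hypotheses, higher-order functions and strong elimination is decidable whenever the theory is. We end with the scope and the limits of this result.

\paragraph{Available theories.}
The theorem applies to Presburger arithmetic, real closed fields, bit-vectors, arrays and algebraic datatypes, and to any combination that has a decision procedure, for instance by the method of \cite{NO}. Uninterpreted functions need not be part of $\T$, since they can be variables of the context. If the full first-order theory is decidable, we may add a Boolean symbol for each formula, and so allow quantified formulas of $\T$ in hypotheses. When $\bool$ is the only sort, the calculus has the strict $\eta$-law for Booleans.

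\paragraph{Recursion on a sort of the theory.}
In arithmetic with a predecessor symbol, case analysis on $\mathsf N$ is definable with its computation rules. Induction on $\mathsf N$ can be assumed in the context. A recursor with the $\iota$-rules is another matter.

\begin{proposition}\label{p:rec}
Suppose $\T$ has a sort $\mathsf N$ with symbols $0$ and $S$, and a countable model in which these are the standard natural numbers. If $\CIC$ is extended by a recursor on $\mathsf N$ with the usual $\iota$-rules, conversion becomes undecidable.
\end{proposition}

\begin{proof}
Fix a deterministic machine whose accepted and rejected inputs are recursively inseparable. With the recursor, define the predecessor $p$, the step function $\mathit{next}$ on coded configurations, and Boolean tests $\mathit{acc}$ and $\mathit{rej}$ for accepting and rejecting configurations. Put $g(n)=(n\doteq0)\vee(n\doteq S(p\,n))$, and define
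\[
H\,0\,c=\mathit{acc}\,c,\qquad
H\,(S\,n)\,c=\neg\mathit{rej}\,c\wedge g(n)\wedge H\,n\,(\mathit{next}\,c).
\]
Suppose the machine rejects from the numeral $c$. Then $g(n)\wedge H\,n\,c\equiv\fa$ for every term $n$ in every context, by induction on the length of the run. Indeed, split on $n\doteq0$ and on $n\doteq S(p\,n)$. If both fail, $g(n)$ is false. If the first holds, $H\,n\,c\equiv\mathit{acc}\,c\equiv\fa$. If the second holds, $H$ unfolds, and either $c$ is rejecting or the induction hypothesis applies to $p\,n$.

Suppose instead that the machine accepts. For a variable $n$, the equation then fails in the standard model, at the length of the run. A decision procedure for conversion would therefore separate the two sets of inputs.
\end{proof}

We do not know whether, for Presburger arithmetic, one can add a recursor that computes only on numerals.

\paragraph{Size of the kernel.}
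A positive answer of the algorithm is a derivation whose only external premises are the instances of \textsc{Ded}. As proposed in \cite{BJS07}, the decision procedure can therefore stay outside the kernel if it produces certificates. Inconvertibility has a finite explanation too, namely two normal forms and a satisfiable formula $S_k$.

\paragraph{Cost and extensions.}
Our algorithm relies on enumeration, and we give no useful bound on the number of names. Finding such a bound is the natural next step towards an implementation. We have also not treated the inference of annotations, cumulative universes, or primitive inductive types in $\Un_0$.

\end{document}
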